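\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\cone}{cone}

\title[Reflected diffusions at the first singular time]{The semimartingale property of reflected diffusions at the first singular time, in every convex polyhedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ramanan proved that elliptic reflected diffusions for the generalised processor sharing model are semimartingales up to and including the time at which they hit the singular vertex. We prove the corresponding statement for every convex polyhedron and all constant directions of reflection, the singular set being the union of the faces at which the completely-$\mathcal S$ condition fails. The variation of the constraining term up to that time has Gaussian tails on bounded time intervals. The covariance need only be continuous, and it may be merely measurable, or adapted, if the polyhedron is simple or the extended Skorokhod map is single-valued.

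For simple polyhedra the time interval cannot be enlarged. Counterexamples in dimension three show that the theorem fails for measurable covariances in a non-simple cone, and for Brownian motion in the orthant with real-analytic directions of reflection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

Let $G=\bigcap_{i}\{x\in\R^J:\ip{n_i}{x}\ge c_i\}$, with $|n_i|=1$, be a convex polyhedron with non-empty interior. The finitely many half-spaces are distinct, but some may be redundant. Each carries a direction of reflection $d_i$ with $\ip{n_i}{d_i}>0$. We call this \emph{polyhedral data}. For $x\in G$ put $I(x)=\{i:\ip{n_i}{x}=c_i\}$ and
\[
d(x)=\cone\{d_i:i\in I(x)\},\qquad n(x)=\cone\{n_i:i\in I(x)\}.
\]
For a closed face $F$, the values of these objects on its relative interior $\rint F$ are written $I(F)$, $d(F)$ and $n(F)$.

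Given a continuous input $\psi$, the extended Skorokhod problem (ESP) of Ramanan \cite{R} asks for a $G$-valued $\phi=\psi+\eta$ with $\eta(0)=0$ such that each increment $\eta(t)-\eta(s)$ lies in the closed convex hull of $\bigcup_{s<u\le t}d(\phi(u))$. Let $\V$ be the set of $x$ for which $d(x)$ contains a line, and let $\tau_0$ be its hitting time. Then $\eta$ has finite variation on compact subintervals of $[0,\tau_0)$, but it may have infinite variation on $[0,\tau_0]$ \cite[Theorems 2.9 and 3.8]{R}.

The principal stochastic result of \cite{R}, Theorem 1.4(3), rules out this behaviour for uniformly elliptic diffusions with Lipschitz coefficients in the generalised processor sharing (GPS) model. In that model $G=\R_+^J$, $\V=\{0\}$, the solution map is Lipschitz, and the sum of the coordinates is unaffected by reflection before $\tau_0$. The proof there relies on this structure. We show that the conclusion does not.

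\begin{defn}[\textbf{Singular set}]
A face $F$ is \emph{regular} if some $v\in n(F)$ satisfies $\ip{v}{d_j}>0$ for all $j\in I(F)$. Otherwise it is \emph{singular}. The union of the singular faces is denoted $\W$.
\end{defn}

Clearly $\V\subseteq\W$. The set $\W$ is the closure of the set that Kang and Ramanan use in place of $\V$ in \cite{KR17}. We shall see that $\W=\V$ whenever the ESP has at most one solution for each continuous input.

\begin{defn}[\textbf{Reflected process}]\label{def-rp}
On a filtered probability space satisfying the usual conditions, let $W$ be a Brownian motion and let $b,\sigma$ be progressively measurable. A continuous, adapted, $G$-valued process
\begin{equation}
Z(t)=Z(0)+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW(s)+Y(t)
\end{equation}
is a \emph{reflected process} if, on every compact time interval during which $Z$ avoids $\W$, the process $Y$ has finite variation $|Y|$ and $dY/d|Y|\in d(Z)$ holds $d|Y|$-a.e. We write $a_t=\sigma_t\sigma_t^T$ and $\tau=\inf\{t\ge0:Z(t)\in\W\}$.
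\end{defn}

By \cite[Lemma 2.3 and Theorem 2.9]{R}, every weak or strong solution of a stochastic differential equation with reflection defined by the ESP is a reflected process. So is a process absorbed at $\W$. We do not assume uniqueness or the Markov property. Our hypothesis on the coefficients is that, for some $\lambda>0$,
\begin{equation}\label{ell}
|b_t|\le\lambda^{-1},\qquad \lambda I\le a_t\le\lambda^{-1}I .
\end{equation}
We say that \eqref{ell} holds \emph{locally} if it holds, with varying $\lambda$, up to each of a sequence of stopping times increasing to infinity.

\subsection{Main Results and Outline of the Paper}

Recall that $G$ is \emph{simple} if each face of codimension $m$ lies in exactly $m$ facets.

\begin{theorem}\label{th-main}
Let $Z$ be a reflected process for arbitrary polyhedral data, and assume \eqref{ell}. Suppose that at least one of the following holds:
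\begin{enumerate}
\item[(a)] $a_t=a(Z(t))$ for a uniformly continuous function $a(\cdot)$;
\item[(b)] the ESP has at most one solution for each continuous input;
\item[(c)] $G$ is simple.
\end{enumerate}
Then there is $C<\infty$, independent of the initial law, such that
\begin{equation}\label{gauss}
\E\exp\big(\theta\,|Y|(t\wedge\tau)\big)\le 2\exp\big(C(1+\theta^2)t\big),\qquad \theta,t\ge0 .
\end{equation}
In particular, $Z(\cdot\wedge\tau)$ is a semimartingale. This last conclusion remains true if \eqref{ell} holds only locally and, in case (a), $a(\cdot)$ is only continuous. In case (b), $\tau=\tau_0$.
\end{theorem}

Each of the three cases contains \cite[Theorem 1.4(3)]{R}. The theorem also covers the GPS networks with unbounded $\V$ mentioned in \cite[Remarks 3.7 and 5.3]{R}. The order $\theta^2t$ in \eqref{gauss} is attained by reflected Brownian motion on a half-line.

The proof tolerates variable directions, provided regularity does not degenerate along a face.

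\begin{theorem}\label{th-var}
Let the $d_i(\cdot)$ be continuous on $G$, with $\ip{n_i}{d_i(\cdot)}>0$. Let $\W$ now be any union of faces such that every closed face $F\not\subseteq\W$ is regular for the frozen directions $d_i(y)$ at every $y\in F$. Suppose that \eqref{ell} holds locally, and that $a_t=a(Z(t))$ with $a(\cdot)$ continuous and positive definite. Then $Z(\cdot\wedge\tau)$ is a semimartingale.
\end{theorem}

For a convex polygon the hypothesis on the faces is automatic, with $\W$ the set of singular vertices. By It\^o's formula the theorem transfers to $C^2$-diffeomorphic images of polyhedra. Our last theorem marks the limits of these results.

\begin{theorem}\label{th-sharp}
\leavevmode
\begin{enumerate}
\item Let $G$ be simple, with constant directions and no redundant constraints. Let $Z$ be a reflected process satisfying \eqref{ell} that starts outside $\W$ and spends zero Lebesgue time in $\W$. If $T$ is a stopping time with $\P(T>\tau)>0$, then $Z(\cdot\wedge T)$ is not a semimartingale.
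\end{enumerate}
In each of the following situations in $\R^3$ there is an example, with $b=0$, in which $Z$ hits the origin at an a.s.\ finite time $\tau_0$ and $Z(\cdot\wedge\tau_0)$ is not a semimartingale.
\begin{enumerate}
\setcounter{enumi}{1}
\item $G$ is a cone with four facets and constant directions, $\V=\W=\{0\}$, and $a_t=a(Z(t))$ satisfies \eqref{ell}, with $a(\cdot)$ smooth off the origin.
\item $G=\R^3_+$, $\sigma=I$, and the directions $d_i(\cdot)$ are real-analytic. For every $y\ne0$, the faces through $y$ are regular for the directions $d_i(y)$.
\item $G=\R_+^3$, $\sigma=I$, and $Z$ solves the ESP for polyhedral data with $\V=\{0\}\ne\W$.
\end{enumerate}
\end{theorem}

Thus continuity cannot be dropped in (a), constant directions cannot be replaced by arbitrary smooth ones, and $\W$ cannot be replaced by $\V$ when the ESP has several solutions. For non-simple polyhedra we do not determine whether the semimartingale property survives beyond $\tau$.

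The idea of the proof is as follows. A visit to distance $M^{-k}$ from a singular face costs variation of order $M^{-k}$, so one must bound the number of such visits. This is possible if an outward step between consecutive scales has probability at most $1/3$. It is also possible if an inward step has probability at most $1-2/M$. For constant coefficients, Harnack's inequality shows that one of these alternatives holds, with room to spare, for a suitable $M$. It therefore persists under small perturbations of the coefficients. In cases (b) and (c), a linear super- or submartingale replaces this dichotomy.

Section \ref{s2} contains preliminary facts about $\W$. Section \ref{s3} reduces Theorems \ref{th-main} and \ref{th-var} to an estimate in cones, which is proved in Section \ref{s4}. Section \ref{s5} proves Theorem \ref{th-sharp}.

\subsection{Relation to Some Prior Work}

Williams \cite{W85} showed that reflected Brownian motion in a planar wedge, absorbed at the corner, is a semimartingale. The corresponding statement for Brownian motion in an orthant whose only singular face is the vertex is recorded in \cite[Proposition 2]{FR}; see also \cite{TW}. These results and that of \cite{R} concern a single singular point. The general criterion in \cite[Theorem 5.2]{R} requires a test function and an occupation estimate, and the latter is verified there only for the GPS model. In cusps, a single excursion can carry infinite variation \cite{BT,BKR}.

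Part (1) of Theorem \ref{th-sharp} is known for wedges \cite{W85}, and Kang and Ramanan \cite{KR10} showed that GPS-type diffusions are not semimartingales. It is related to the necessity of the completely-$\mathcal S$ condition, due to Reiman and Williams \cite{RW}. Our Lemmas \ref{lem-obs} and \ref{lem-corner} are variants of their transposition lemma and their boundary property.

Induction over faces is used in \cite{TW,DW}, and the chain of visits to concentric spheres in \cite{KwW,TW}. The weak limit argument in Section \ref{s4} is of the kind found in \cite{KW}. For case (a) we rely on the existence and uniqueness theorem of Dai and Williams \cite{DW}.

\subsection{Notation}

A facet is a face of codimension one, and $F_i$ is the facet with normal $n_i$. Inequalities between vectors are componentwise. The constants $c,C\in(0,\infty)$ may change from line to line.

We use two standard facts. \emph{Ville's theorem} says that, for a matrix $R$, exactly one of the following exists: a vector $\mu\ge0$ with $\mu^TR>0$, or a non-zero $\beta\ge0$ with $R\beta\le0$. The \emph{support theorem} \cite[Section I.8]{Bass} says that if $\lambda I\le\sigma_t\sigma_t^T\le\lambda^{-1}I$ and $f$ is Lipschitz with $f(0)=0$, then
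\[
\P\Big(\sup_{t\le1}\Big|\int_0^t\sigma\,dW-f(t)\Big|<\delta\Big)\ge c,
\]
where $c$ depends only on $\lambda$, $\delta$, the dimension and the Lipschitz constant.

\section{Properties of the Singular Set}\label{s2}

\subsection{Linear Inequalities}

For a face $F$ let $R_F=(\ip{n_i}{d_j})_{i,j\in I(F)}$. By Ville's theorem, $F$ is singular if and only if $R_F\beta\le0$ for some non-zero $\beta\ge0$.

\begin{lemma}[\textbf{Consequences of uniqueness}]\label{lem-uniq}
In case (b) of Theorem \ref{th-main}, we have $\W=\V$, and for every face $F$
\begin{equation}\label{weakS}
\text{some }v\in\rint n(F)\text{ satisfies }\ip{v}{d_j}\ge0\text{ for all }j\in I(F).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in\rint F$, $\beta\ge0$ and $R_F\beta\le0$, and put $w=\sum\beta_jd_j$. For small $\delta$ the input $\psi(t)=x-(t\wedge\delta)w$ stays in $G$. Both $\phi=\psi$ and $\phi\equiv x$ solve the ESP, so $w=0$.

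If $F$ is singular we may take $\beta\ne0$. Then $d(F)$ contains a line and $F\subseteq\V$. For any $F$, we have shown that $\beta\ge0$ and $R_F\beta\le0$ force $R_F\beta=0$. By Farkas' lemma there is $\mu>0$ with $\mu^TR_F\ge0$. Take $v=\sum\mu_in_i$.
\end{proof}

Call $v\in n(F)\setminus\{0\}$ an \emph{obstruction} for $F$ if $\ip{v}{d_j}\le0$ for all $j\in I(F)$. By Ville's theorem, $F$ has no obstruction if and only if $R_F\beta>0$ for some $\beta\ge0$.

\begin{lemma}[\textbf{Obstructions}]\label{lem-obs}
Suppose there are no redundant constraints.
\begin{enumerate}
\item A face $F\not\subseteq\W$ has no obstruction.
\item If $G$ is simple, a singular face $F$ that is maximal under inclusion has an obstruction in $\rint n(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a counterexample $F$ of largest dimension, with obstruction $v$, and let $v'$ be a vector as in the definition of regularity. Since $n(F)$ contains no line, there is a largest $t\ge0$ with $v-tv'\in n(F)$. This vector is non-zero, because $v$ is not a non-negative multiple of $v'$. It lies on the relative boundary of $n(F)$, hence in $n(F')$ for a face $F'\supsetneq F$. It is then an obstruction for $F'$, a contradiction.

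(2) Choose a non-zero $\beta\ge0$ with $R_F\beta\le0$. If $F$ has no obstruction, choose $\beta'\ge0$ with $R_F\beta'>0$, and the largest $t\ge0$ with $\beta-t\beta'\ge0$. This vector is non-zero, has a vanishing coordinate, and satisfies $R_F(\beta-t\beta')\le0$. As $G$ is simple, its support is $I(F')$ for a face $F'\supsetneq F$. Then $F'$ is singular, contrary to maximality. So $F$ has an obstruction. By (1), it cannot lie on the relative boundary of $n(F)$.
\end{proof}

\subsection{The Constraining Term Near a Corner}

\begin{lemma}\label{lem-norm}
Let $F$ be a face of codimension $m\ge2$, let $y\in F$ and let $v\in\rint n(F)$. Let $Z$ be a continuous $G$-valued semimartingale up to a finite stopping time $T$, with $\lambda I\,dt\le d\langle Z\rangle\le\lambda^{-1}I\,dt$ on $\{Z\notin F\}$. Then $U=\ip{v}{Z-y}$ satisfies
\[
\int_0^T\ind_{\{U>0\}}\frac{dt}{U}<\infty\qquad\text{and}\qquad\int_0^{\cdot\wedge T}\ind_{\{U=0\}}\,dU=0\qquad\text{a.s.}
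\]
\end{lemma}

\begin{proof}
Let $\xi$ be the orthogonal projection of $Z-y$ on the span of $n(F)$, so that $c|\xi|\le U\le C|\xi|$. Apply It\^o's formula to the convex function $f_\delta(x)=(|x|^2+\delta)^{1/2}$:
\[
\frac\lambda2\int_0^T\ind_{\{\xi\ne0\}}\Delta f_\delta(\xi)\,dt\le f_\delta(\xi(T))-f_\delta(\xi(0))-\int_0^T\nabla f_\delta(\xi)\cdot d\xi .
\]
The gradients are bounded by one and converge pointwise as $\delta\downarrow0$, so the right side converges in probability to a finite limit. Since $\Delta f_\delta(x)\to(m-1)/|x|$, Fatou's lemma gives the first claim. It follows that $\delta^{-1}\int_0^T\ind_{\{0<U<\delta\}}\,d\langle U\rangle\to0$. Thus $U$ has no local time at zero, and Tanaka's formula gives the second claim.
\end{proof}

\begin{lemma}[\textbf{No pushing at corners}]\label{lem-corner}
If \eqref{ell} holds locally, then on $[0,\tau)$
\[
dY=\sum_id_i\,dL_i,\qquad d|Y|=\sum_i|d_i|\,dL_i .
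\]
The sums are over facets, and $L_i$ is continuous, non-decreasing and increases only when $Z\in F_i$. The same holds for continuous $d_i(\cdot)$ if each face $F\not\subseteq\W$ is regular at every point of $\rint F$.
\end{lemma}

\begin{proof}
Stop before $\tau$, so that $Z$ is a semimartingale. Let $F\not\subseteq\W$ have codimension at least two. Choose $v\in\rint n(F)$ with $\ip{v}{d_j}>0$ for $j\in I(F)$, and let $U$ be as above. By the occupation formula, $\{t:U(t)=0\}$ is Lebesgue-null. Lemma \ref{lem-norm} therefore gives $\ind_{\{U=0\}}\ip{v}{dY}=0$. But $\ip{v}{dY/d|Y|}>0$ when $Z\in\rint F$, so $d|Y|$ does not charge these times. For variable directions, use a countable dense set of vectors $v$. Finally, put $dL_i=\ind_{\{Z\in\rint F_i\}}\,d|Y|/|d_i|$.
\end{proof}

In Sections \ref{s3} and \ref{s4} we may therefore discard redundant constraints. This preserves regularity of faces and property \eqref{weakS}. We keep the original stopping time $\tau$.

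\section{The Semimartingale Property on $[0,\tau]$}\label{s3}

\subsection{An Estimate in Cones}

A \emph{model} is a pointed polyhedral cone $K\subset\R^m$ with non-empty interior, together with a direction $d_i$ for each facet, $\ip{n_i}{d_i}>0$. Let $S$ be the union of its singular faces.

\begin{defn}[\textbf{Paths}]
A \emph{path} in $K$ is a process with values in $K\setminus S$, defined up to and including a finite stopping time $\zeta$, of the form
\begin{equation}\label{path}
Z(t)=Z(0)+\int_0^t\sigma\,dW+\sum_i\int_0^t\gamma_i\,dL_i .
\end{equation}
Here $W$ is a $J$-dimensional Brownian motion and $\sigma,\gamma_i$ are progressively measurable. Each $L_i$ is continuous, adapted and non-decreasing, starts at $0$, and increases only when $Z\in F_i$. We put $L=\sum_iL_i$, hold $Z$ and the $L_i$ constant after $\zeta$, and say that the path \emph{ends} at $\zeta$.
\end{defn}

We work in one of two settings.

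\smallskip\noindent\textbf{Setting I.} The model is arbitrary, and an $m\times J$ matrix $\bar\sigma$ of rank $m$ is fixed. The class $\mathcal P_\ve$ consists of the paths with $|\sigma-\bar\sigma|\le\ve$ and $|\gamma_i-d_i|\le\ve$. A statement about ``all paths'' is a statement about $\mathcal P_\ve$ for some sufficiently small $\ve>0$.

\smallskip\noindent\textbf{Setting II.} The model is simple or satisfies \eqref{weakS}. We consider all paths with $\gamma_i=d_i$ and $\lambda I\le\sigma\sigma^T\le\lambda^{-1}I$.

\begin{theorem}[\textbf{Cone estimate}]\label{th-cone}
In either setting there is $C<\infty$ such that $\E L(t)\le C\sqrt t$ for all paths and all $t\ge0$.
\end{theorem}

These classes of paths are closed under stopping, restarting at a stopping time, conditioning on an initial event, and Brownian scaling by a factor known at time $0$. Hence any estimate for all paths also holds conditionally after a stopping time. We use this without further comment.

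Let $F$ be a face of $G$ or of $K$, let $y\in F$, and let $\pi$ be the orthogonal projection on the span of $n(F)$. The \emph{transversal model} $K_F$ is the cone in that span defined by $\ip{n_i}{x}\ge0$, $i\in I(F)$, with directions $\pi d_i$ and, in Setting I, matrix $\pi\bar\sigma$. Its faces correspond to the faces containing $F$. The numbers $\ip{n_i}{d_j}$ are unchanged, so corresponding faces are regular or singular together. Simplicity and \eqref{weakS} are inherited. As long as a process \eqref{path} avoids the singular faces and touches only facets containing $F$, its projection $\pi(Z-y)$ is a path in $K_F$ with the same $L$.

\begin{lemma}[\textbf{Patching}]\label{lem-patch}
Let $Z$ have the form \eqref{path}, in any polyhedron, with bounded $\sigma$ and $\gamma_i$. For a stopping time $T\le\zeta$, let $T'$ be the first time after $T$ at which $|Z-Z(T)|=\rho$. Suppose that for all such $T$ and all $t$,
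\[
\E\big[L(T'\wedge(T+t))-L(T)\mid\mathcal F_T\big]\le C_0\sqrt t .
\]
Then $\E[L(T+t)-L(T)\mid\mathcal F_T]\le2C_0\sqrt t$ for $t\le t_0$, where $t_0>0$ depends only on $\rho$, $C_0$ and the bounds on the coefficients.
\end{lemma}

\begin{proof}
By the hypothesis and Doob's inequality, $\P(T'\le T+t\mid\mathcal F_T)\le C\sqrt t/\rho$. Choose $t_0$ to make this at most $1/2$. Put $T_0=T$ and $T_{k+1}=T_k'$. For $t\le t_0$ we have $\P(T_k\le T+t\mid\mathcal F_T)\le2^{-k}$. Sum the hypothesis over $k$.
\end{proof}

\subsection{Proofs of Theorems \ref{th-main} and \ref{th-var}}

\begin{proof}[Proof of Theorem \ref{th-main}]
We may take $\sigma=a^{1/2}$ and work on $\{\tau>0\}$. Assume first that $b=0$. Stop $Z$ at $\zeta_n=n\wedge\inf\{t:\operatorname{dist}(Z(t),\W)\le1/n\}$. No constant below depends on $n$.

If a family of facets has empty intersection, the sum of $\ip{n_i}{x}-c_i$ over that family has a positive minimum on $G$, since a linear programme that is bounded below attains its infimum. So there is $\rho>0$ such that the facets within distance $\rho$ of any point of $G$ intersect in a face $F$. Between the times $T$ and $T'$ of Lemma \ref{lem-patch}, $Z$ therefore projects to a path in one of finitely many models $K_F$.

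In cases (b) and (c) these paths belong to Setting II, by Lemma \ref{lem-uniq} in case (b). In case (a), apply Theorem \ref{th-cone} in Setting I to each $K_F$ and to the square root $\bar\sigma$ of each matrix allowed by \eqref{ell}. This gives numbers $\ve(\bar\sigma)>0$. Cover the compact set of these square roots by finitely many of the balls $B(\bar\sigma,\ve(\bar\sigma)/2)$. By uniform continuity we may decrease $\rho$ so that, on $[T,T']$, $\sigma$ stays in one of the corresponding balls $B(\bar\sigma,\ve(\bar\sigma))$.

In all cases, Theorem \ref{th-cone} and Lemmas \ref{lem-corner} and \ref{lem-patch} give, for the stopped process,
\[
\E\big[|Y|(T+h)-|Y|(T)\mid\mathcal F_T\big]\le C\sqrt h,\qquad h\le t_0 .
\]
Take $h=t_0\wedge(2C\theta)^{-2}$. By Khasminskii's lemma, the conditional expectation of $\exp(\theta(|Y|(s+h)-|Y|(s)))$ given $\mathcal F_s$ is at most $(1-\theta C\sqrt h)^{-1}\le2$. Hence $\E\exp(\theta|Y|(t\wedge\zeta_n))\le2^{1+t/h}$. Let $n\to\infty$. Since $Y$ is continuous, this proves \eqref{gauss} for $b=0$. A bounded drift is handled by Girsanov's theorem and the Cauchy--Schwarz inequality.

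The argument is unaffected by additional stopping, which gives the local statement. The last assertion is in Lemma \ref{lem-uniq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-var}]
Stop so that \eqref{ell} holds and $Z$ stays in a compact set, and remove the drift. For $y$ in this set, with $y\in\rint F$, consider $K_F$ with the directions and covariance frozen at $y$. By hypothesis, its singular faces correspond to faces contained in $\W$. In a small neighbourhood of $y$, $Z$ therefore projects before $\tau$ to a path in the class $\mathcal P_\ve$ given by Theorem \ref{th-cone}. Take a finite subcover and apply Lemma \ref{lem-patch} with $\rho$ smaller than its Lebesgue number.
\end{proof}

\section{Proof of the Cone Estimate}\label{s4}

\subsection{The Induction Hypothesis}

In Setting I we need the following result \cite[Theorem 1.3]{DW}. Suppose that a convex polyhedron has no redundant constraints, and that every proper face $F$ is regular and satisfies $R_F\beta>0$ for some $\beta\ge0$. Then, for every non-degenerate covariance and starting point, semimartingale reflecting Brownian motion exists and is unique in law, and these laws form a Feller strong Markov family.

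By Lemma \ref{lem-obs}(1), this applies to the tangent cone of $K$ at each point of $K\setminus S$. Localisation \cite[Section 4.6]{EK} gives a strong Markov process $Z^*$, with laws $\P_x$, $x\in K\setminus S$, that solves \eqref{path} with $\sigma=\bar\sigma$ and $\gamma_i=d_i$. We call it the \emph{frozen process}. Its lifetime $\tau^*$ is the limit of its exit times from compact subsets of $K\setminus S$. Every path in $\mathcal P_0$ can be continued beyond $\zeta$, on an enlarged space, to a copy of $Z^*$.

Call $K$ \emph{absorbing} if there are $t_*,c>0$ such that $\P(\zeta\le t_*)\ge c$ for all paths with $|Z(0)|\le1$. We prove Theorem \ref{th-cone} by induction on $m$, together with two further statements:
\begin{enumerate}
\item[(H1)] In Setting I, either $K$ is absorbing or $\tau^*=\infty$ a.s.\ from every starting point.
\item[(H2)] In Setting II, if $K$ is simple and $S\ne\emptyset$, then $K$ is absorbing.
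\end{enumerate}
The case $m=0$ is trivial. Fix $m\ge1$ and assume the three statements for all $K_F$ with $F\ne\{0\}$. In Setting I we shall decrease $\ve$ several times. The classes $\mathcal P_\ve$ are nested, so earlier constants remain valid.

\subsection{Estimates Away from the Vertex}

By compactness and homogeneity, there is $\rho>0$ such that the facets within distance $\rho$ of any $x\in K$ with $|x|\ge1/2$ intersect in a non-zero face. The induction hypothesis and Lemma \ref{lem-patch} show that paths confined to $\{|x|\ge1/2\}$ satisfy
\begin{equation}\label{outer}
\E L(t)+\E\sup_{s\le t}|Z(s)-Z(0)|\le C(\sqrt t+t).
\end{equation}
Put $A=\{x\in K:1/2<|x|<2\}$ and $A_M=\{x\in K:1/M\le|x|\le M\}$.

\begin{lemma}[\textbf{Access to the interior}]\label{lem-acc}
\leavevmode
\begin{enumerate}
\item There is a non-empty compact $H\subset A^\circ$ such that every path started on the unit sphere, with probability at least $5/6$, ends or enters $H$ by time $1$ and before leaving $A$.
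\item For each open ball $B\subset A$ there is $c_B>0$ such that every such path, with probability at least $c_B$, ends or enters $B$ by time $2$ and before leaving $A$.
\item Paths confined to $A_M$ satisfy $\E\zeta+\E L(\zeta)\le C_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Stop the path when it leaves $\{2/3<|x|<3/2\}$. By \eqref{outer}, we can fix $t_1\le1$ so that this happens by time $t_1$ with probability at most $1/12$. Apply It\^o's formula to $f(\ip{n_i}{Z})$, where $f'(0)=0$ and $f''=\ind_{[0,\delta]}$. As $|f'|\le\delta$, ellipticity and \eqref{outer} give
\[
\E\int_0^{t_1\wedge\zeta}\ind_{\{\ip{n_i}{Z}\le\delta\}}\,dt\le C\delta .
\]
Let $H=\{x:2/3\le|x|\le3/2,\ \min_i\ip{n_i}{x}\ge\delta\}$. The probability that the stopped path lasts until $t_1$ without entering $H$ is at most $C\delta/t_1$. This is below $1/12$ for small $\delta$.

(2) The set $A^\circ$ is connected. So the points of $H$ can be joined to the centre of $B$ by uniformly Lipschitz curves in a compact subset of $A^\circ$. There is no reflection in $A^\circ$. Apply (1) and the support theorem.

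(3) Use (2) with $B\subset\{|x|>3/2\}$, rescaled and repeated $n$ times, where $(3/2)^n>M^2$. This shows that a path confined to $A_M$ ends within a fixed time with probability bounded below. Hence $\zeta$ has a uniform exponential tail. By the rescaled form of \eqref{outer}, $\E L(\zeta)\le C_M\sum_{k\ge0}\P(\zeta>k)$.
\end{proof}

\begin{lemma}\label{lem-ball}
Theorem \ref{th-cone} holds for $K$ provided that
\begin{equation}\label{ball}
\E L(\zeta)\le C\quad\text{for all paths confined to }\{|x|\le1\}.
\end{equation}
\end{lemma}

\begin{proof}
Cut a path at the successive times at which it enters $\{|x|\le1\}$ and $\{|x|\ge2\}$. Each piece is confined to $\{|x|\le2\}$ or to $\{|x|\ge1\}$. By \eqref{ball}, scaling and \eqref{outer}, each contributes at most $C$ in conditional expectation to $L(t_1)$, for $t_1\le1$. For small $t_1$, \eqref{outer} also shows that a passage from radius $2$ to radius $1$ is completed within time $t_1$ with conditional probability at most $1/2$. So the expected number of pieces begun by time $t_1$ is bounded, and $\E L(t_1)\le C$. Scaling gives the result for all $t$.
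\end{proof}

\subsection{Counting Visits to Small Spheres}

Suppose $S\neq\emptyset$, so that paths avoid the vertex. Fix $M\ge2$ and call $\{|x|=M^{-k}\}$ \emph{level} $k$. Record a \emph{visit} when the path first reaches a level, and then each time it reaches a level other than the last one recorded. Let $N_k$ be the number of visits to level $k$. By Lemma \ref{lem-acc}(3) and scaling, paths confined to $\{|x|\le1\}$ satisfy
\begin{equation}\label{sum}
\E\zeta+\E L(\zeta)\le C_M\Big(1+\sum_{k\ge0}M^{-k}\,\E N_k\Big).
\end{equation}
Let $u_M$ be the supremum, over paths started on the unit sphere, of the probability of reaching radius $M$ before radius $1/M$. Let $q_M$ be the corresponding supremum for reaching $1/M$ before $M$. A path that ends earlier does neither.

\begin{lemma}[\textbf{Two criteria}]\label{lem-crit}
The bound \eqref{ball} holds if, for some $M>2$, either $u_M\le1/3$ or $q_M\le1-2/M$. In the first case $K$ is absorbing.
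\end{lemma}

\begin{proof}
Let $u_M\le1/3$. Assign the value $2^{-k}$ to a visit to level $k$, and the value $0$ once there are no more visits. Since $2u+(1-u)/2\le1$ for $u\le1/3$, these values form a supermartingale. So from level $k+1$, level $k$ is reached with probability at most $1/2$. A visit to level $k$ is therefore followed by another with probability at most $2/3$. Thus $\E N_k\le3$, and \eqref{sum} gives \eqref{ball}.

Moreover, a path with $|Z(0)|\le1$ reaches radius $M$ with probability at most $1/2$. If it is stopped there, its expected duration is bounded, by \eqref{sum} and scaling. Hence $\P(\zeta>t)\le1/2+C/t$, and $K$ is absorbing.

Now let $q_M\le1-2/M$. After a visit to level $k$, with probability at least $(2/M)^{k+1}$ none of the next $k+1$ steps is inward. A path confined to $\{|x|\le1\}$ then ends without another visit to level $k$. So $\E N_k\le(M/2)^{k+1}$, and the series in \eqref{sum} is again bounded.
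\end{proof}

\subsection{Completion of the Induction}

We verify \eqref{ball}, (H1) and (H2) in four cases.

\medskip\noindent\textbf{Case 1: $S=\emptyset$.}
The vertex is regular, so there is $v$ with $\ip{v}{\gamma_i}\ge c>0$ for all $i$. Optional stopping for $\ip{v}{Z}$ gives \eqref{ball}. Statement (H1) holds by \cite{DW}, and (H2) is vacuous.

\medskip\noindent\textbf{Case 2: $S\ne\emptyset$, and $K_F$ is absorbing for some face $F\ne\{0\}$.}
Take a unit vector $y\in\rint F$ and $\rho<1/2$ such that the closed ball of radius $\rho$ about $y$ meets only facets containing $F$. Consider a path started in $B(y,\delta)$, with $\delta<\rho/2$, and stopped on leaving $B(y,\rho)$. By projection and scaling, the stopped path ends by time $t_*\delta^2$ with probability at least $c$. By \eqref{outer}, it leaves $B(y,\rho)$ by then with probability at most $C\delta/\rho$. Fix $\delta$ so that this is at most $c/2$ and $t_*\delta^2\le1$.

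Apply Lemma \ref{lem-acc}(2) to a ball inside $B(y,\delta)\cap K$. We conclude that every path started on the unit sphere ends by time $3$, without leaving $A$, with probability at least $c'>0$. By scaling, $K$ is absorbing. Also
\begin{equation}\label{kill}
q_M\le1-c'\qquad\text{for all }M>2,
\end{equation}
so Lemma \ref{lem-crit} applies for large $M$.

\medskip\noindent\textbf{Case 3: the remaining models in Setting II.}
If $K$ is simple, (H2) for the models $K_F$ shows that $S=\{0\}$, and Lemma \ref{lem-obs}(2) applies to the vertex. Otherwise \eqref{weakS} applies. Either way there is $v$ with $\ip{v}{x}\ge c|x|$ on $K$ such that the numbers $\ip{v}{d_i}$ are all non-positive or all non-negative. For simple $K$ they are non-positive.

If they are all non-positive, $\ip{v}{Z}$ is a non-negative supermartingale. Then $u_M\le C/M$, and Lemma \ref{lem-crit} gives \eqref{ball} and (H2).

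Suppose instead that they are all non-negative and $\ip{v}{d_j}>0$ for some $j$. Optional stopping gives $\E L_j(\zeta)\le C$ for paths confined to $\{|x|\le1\}$. We claim that, for some $c\in(0,1)$, every path started on the unit sphere has probability at least $c$ of ending, or of increasing $L_j$ by $c$, before it leaves $A$.

To see this, fix a unit vector $y\in\rint F_j$. By Lemma \ref{lem-acc}(2) we may assume instead that $|Z(0)-y|<\delta$. Put $X=Z(0)+\int\sigma\,dW$. Until another facet is touched,
\[
Z=X+d_jL_j,\qquad \ip{n_j}{d_j}L_j(t)=\sup_{s\le t}\ip{n_j}{X(s)}^- .
\]
By the support theorem, with probability bounded below, $X(t)$ stays within $\delta$ of $Z(0)-3\delta tn_j$ for $t\le1\wedge\zeta$. On this event $Z$ stays within $C\delta$ of $y$, so it touches no other facet if $\delta$ is small. Then either $\zeta<1$ or $\ip{n_j}{d_j}L_j(1)\ge\delta$. This proves the claim.

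Take $M=2$ and apply the rescaled claim at every visit. A path ends only once, so
\[
c^2\sum_{k\ge0}2^{-k}\,\E N_k\le\E L_j(\zeta)+1\le C .
\]
Now \eqref{sum} gives \eqref{ball}.

\medskip\noindent\textbf{Case 4: the remaining models in Setting I.}
By (H1), the frozen process of each $K_F$, $F\ne\{0\}$, has infinite lifetime.

\smallskip\noindent\emph{Step 1: $Z^*$ cannot have a finite lifetime while staying in $A_M$.}
If it did, \eqref{outer} and scaling would give $L(\tau^*-)<\infty$. So $Z^*$ would converge to a point of $\rint F$, for a non-zero face $F\subseteq S$. From some rational time on, it would touch only facets containing $F$. Its projection would then be the frozen process of $K_F$, and would reach the singular set of $K_F$ in finite time. For each rational time and each $F$, this has probability zero.

\smallskip\noindent\emph{Step 2: comparison with $Z^*$.}
For $M>2$, let $\mathsf U_M$ be the event that $|Z^*|$ reaches $M$ without having been below $1/M$. Let $\mathsf D_M$ be the event that it reaches $1/M$ without having been above $M$. Put $u_M^*(x)=\P_x(\mathsf U_M)$ and $q_M^*(x)=\P_x(\mathsf D_M)$. We claim that
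\begin{equation}\label{comp}
\begin{aligned}
\limsup_{\ve\downarrow0}\,\sup\P(|Z|\text{ reaches }M\text{ before }1/M)&\le\sup_Hu_M^*,\\
\limsup_{\ve\downarrow0}\,\sup\P(|Z|\text{ reaches }1/M\text{ before }M)&\le\sup_Hq_M^*,
\end{aligned}
\end{equation}
where the suprema on the left are over paths in $\mathcal P_\ve$ started in $H$.

Take such paths $Z^n$ with $\ve_n\to0$, and stop them at radius $M$ or $1/M$. The times $\zeta_n$ are tight by Lemma \ref{lem-acc}(3). The continuous processes $(Z^n,W^n,(L_i^n))$ are tight by the conditional form of \eqref{outer} and Aldous' criterion. Any joint weak limit is confined to $A_M$ and satisfies
\[
Z=Z(0)+\bar\sigma W(\cdot\wedge\zeta)+\sum_id_iL_i,\qquad\int\ip{n_i}{Z}\,dL_i=0 .
\]
Independence of the increments of $W^n$ from the past passes to the limit. So $W$ is a Brownian motion in the usual augmentation of the filtration generated by $(Z,W,(L_i),\cdot\wedge\zeta)$. Until it meets $S$, the limit is therefore a stopped copy of $Z^*$, and by Step 1 it does not meet $S$. The events $\{|Z(\zeta)|=M\}$ and $\{|Z(\zeta)|=1/M\}$ are closed, and imply $\mathsf U_M$ and $\mathsf D_M$ respectively. The portmanteau theorem gives \eqref{comp}.

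\smallskip\noindent\emph{Step 3: the dichotomy.}
Suppose that $\sup_Hu_M^*<1/6$ for some $M>2$. Then Lemma \ref{lem-acc}(1) and \eqref{comp} give $u_M\le1/3$ for small $\ve$. Lemma \ref{lem-crit} gives \eqref{ball} and (H1).

Otherwise $\sup_Hu_M^*\ge1/6$ for every $M>2$. By the strong Markov property, $u_M^*$ and $1-q_M^*$ are non-negative and harmonic in $A^\circ$ for the covariance $\bar\sigma\bar\sigma^T$. Fix $x_*\in H$. Harnack's inequality gives $u_M^*(x_*)\ge c$, with $c$ independent of $M$.

On $\mathsf U_M\cap\mathsf D_M$, the running maximum of $\big|\log|Z^*|\big|$ equals $\log M$ throughout a non-degenerate time interval. For a given trajectory this happens for at most countably many $M$. By Fubini's theorem, $\P_{x_*}(\mathsf U_M\cap\mathsf D_M)=0$ for almost every $M$. For these $M$ we have $1-q_M^*(x_*)\ge c$. A second use of Harnack's inequality gives $\inf_H(1-q_M^*)\ge2c_1$, with $c_1>0$ independent of $M$. By Lemma \ref{lem-acc}(1) and \eqref{comp},
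\begin{equation}\label{repel}
q_M\le1-c_1\qquad\text{for almost every }M>2\text{ and all }\ve\le\ve(M).
\end{equation}
Choose one such $M>2/c_1$. Lemmas \ref{lem-crit} and \ref{lem-ball} prove Theorem \ref{th-cone} for $K$.

\smallskip\noindent\emph{Step 4: (H1) under the second alternative.}
By the estimate just proved, $Z^*$ has a limit at $\tau^*$ when $\tau^*<\infty$. By Step 1, this limit must be $0$. Fix $r>|x|$, and let $p$ be the $\P_x$-probability that $|Z^*|$ takes arbitrarily small values before reaching $r$. Apply \eqref{repel} with $\ve=0$ at the hitting time of radius $r/M$. This gives
\[
p\le(1-c_1)\,\P_x(|Z^*|\text{ reaches }r/M\text{ before }r).
\]
Let $M\to\infty$ through admissible values. Then $p\le(1-c_1)p$, so $p=0$. Hence $\tau^*=\infty$ a.s. This completes the proof of Theorem \ref{th-cone}. \qed

\section{Sharpness}\label{s5}

\subsection{The Time Interval Cannot Be Enlarged}

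\begin{proof}[Proof of Theorem \ref{th-sharp}(1)]
We may assume that $T$ is bounded and, by Girsanov's theorem, that $b=0$. If a face $F'$ is properly contained in a singular face, then by (H2) the model $K_{F'}$ falls under Case 2. By \eqref{kill}, its paths reduce their norm by a factor $3^n$ with probability at most $(1-c')^n$. Restarting at rational times, we see that $\P(\tau<\infty,\,Z(\tau)\in\rint F')=0$. So, on $\{\tau<\infty\}$, $Z(\tau)$ lies a.s.\ in the relative interior of a maximal singular face.

Suppose that $Z(\cdot\wedge T)$ is a semimartingale. Choose a maximal singular face $F$ for which $\{\tau<T,\ Z(\tau)\in\rint F\}$ has positive probability, and work on that event. Decrease $T$, keeping $T>\tau$, so that on $[\tau,T]$ the process touches only facets containing $F$. On this interval $Z\in\W$ if and only if $Z\in F$.

Let $v\in\rint n(F)$ be the obstruction given by Lemma \ref{lem-obs}(2), and let $U=\ip{v}{Z-Z(\tau)}\ge0$. Facets are regular, so $F$ has codimension at least two. Lemma \ref{lem-norm} gives $dU=\ind_{\{U>0\}}dU$. On each interval where $U>0$, the process $U-\int\ip{v}{\sigma\,dW}$ is non-increasing. Thus $U$ is a non-negative local supermartingale started at $0$, and so vanishes on $[\tau,T]$. This contradicts the assumption that $Z$ spends zero time in $\W$.
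\end{proof}

In the next two examples, the coefficients are smooth away from the origin and at most two facets meet there. The matrices $(\ip{n_i}{d_j})$ at the edges are strictly diagonally dominant. Hence \cite{DI} and localisation provide a solution from any non-zero point, until it leaves every compact subset of $G\setminus\{0\}$. In both cases we show that it reaches the origin in finite time, and we absorb it there.

\subsection{A Measurable Covariance in a Non-simple Cone}

\begin{proof}[Proof of Theorem \ref{th-sharp}(2)]
Let $G=\{|x_1|\le x_3,\ |x_2|\le x_3\}$. Use the direction $(\mp1,0,\frac1{10})$ on $\{x_1=\pm x_3\}$, and $(0,\mp1,-\frac1{10})$ on $\{x_2=\pm x_3\}$. The edges are regular and $d(0)=\R^3$, so $\V=\W=\{0\}$. Define $r\ge0$ by
\[
r^2=x_3^2+(x_1^2-x_2^2)/10 .
\]
Then $r$ is comparable to $|x|$, and on each facet $\nabla r$ is orthogonal to the direction of reflection.

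Choose a smooth $w$ on $(0,\infty)$ with $w=1$ on $[1,\infty)$, $1\le w(r)\le1/r$ on $(0,1]$, and $|rw'/w|\le2$. Require also that each of the equalities $w(r)=1$ and $w(r)=1/r$ holds on infinitely many disjoint intervals $[s,2s]\subset(0,1)$. In the variable $t=\log(1/r)$, this asks only that $\log w$ be a $2$-Lipschitz function that alternately follows $0$ and $t$. Put
\[
\nu=2-\frac1w+\frac{rw'}{w}\in[-1,4],\qquad
\mu(x)=100\,\frac{11r^2-\nu(r)(x_1^2+x_3^2)}{10r^2+\nu(r)x_2^2},
\]
and $a(x)=\operatorname{diag}(100,\mu(x),1)$ for $x\ne0$, with $a(0)=I$. The numerator of the fraction is at least $1.9x_3^2$ and the denominator is at least $8x_3^2$. Both are at most $Cx_3^2$. So \eqref{ell} holds.

Let $\kappa=(x_1^2+\mu x_2^2/100+x_3^2)/r^2$, which is bounded above and away from zero. The process $r^2(Z)$ has quadratic variation rate $4\kappa r^2$ and drift $11-\mu/10$. Our choice of $\mu$ makes this drift equal to $\nu\kappa$. Hence, for a Brownian motion $B$,
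\[
dr=\frac{\nu(r)-1}{2r}\,\kappa\,dt+\sqrt\kappa\,dB .
\]
After a bi-Lipschitz time change, this is a one-dimensional diffusion with unit variance and scale function $s(r)=\exp\int_1^r du/(uw(u))$. We have $s(0+)=0$, $s(\infty)=\infty$ and $s/s'=rw$. So $r\to0$ a.s.\ at its lifetime $\tau_0$.

For continuous $h>0$ on $(0,\infty)$, the integral $\int_0^{\tau_0}h(r)\,dt$ is a.s.\ finite if $\int_0^1hs/s'\,dr<\infty$, and a.s.\ infinite otherwise \cite[Section 2]{MU}. Here $\int_0^1rw\,dr<\infty$ and $\int_0^1w\,dr=\infty$. Therefore $\tau_0<\infty$ and $\int_0^{\tau_0}dt/r=\infty$ a.s. By Lemma \ref{lem-norm} with $F=\{0\}$, $Z(\cdot\wedge\tau_0)$ is not a semimartingale.
\end{proof}

\subsection{Analytic Directions of Reflection}

\begin{proof}[Proof of Theorem \ref{th-sharp}(3)]
On $\R_+^3$ put $r=x_1+x_2+x_3$, $p=r/(1+r)$ and
\[
d_1=(1,p-1,-p),\qquad d_2=(p-1,1,-p),\qquad d_3=(-\tfrac12,-\tfrac12,1).
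\]
These are the GPS directions for weights proportional to $(1,1,r)$. They are orthogonal to $(1,1,1)$. So $r(Z)$ is a Brownian motion of variance $3$ until it hits zero at a finite time $\tau_0$. The clock $Q(t)=\int_0^tr^{-2}\,ds$ diverges at $\tau_0$, since otherwise $\log r$ would converge.

Let $g=x_3^2/r^2\in[0,1]$. Then $|\nabla g|\le C/r$ and
\[
r^2\Delta g=2-8\frac{x_3}{r}+18\frac{x_3^2}{r^2}\ge\frac{10}9 .
\]
Also $\ip{\nabla g}{d_3}=0$ on $\{x_3=0\}$, while $\ip{\nabla g}{d_i}=-2px_3/r^2\ge-2$ for $i=1,2$. It\^o's formula and Lemma \ref{lem-corner} give, before $\tau_0$,
\[
2(L_1+L_2)\ge\tfrac59Q+N-1,
\]
where $N$ is a local martingale with $\langle N\rangle\le CQ$. Hence $N/Q\to0$ at $\tau_0$, and $|Y|(\tau_0)=\infty$ a.s. If $Z(\cdot\wedge\tau_0)$ were a semimartingale, $Y(\cdot\wedge\tau_0)$ would be a continuous semimartingale with zero quadratic variation, and so would have finite variation.
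\end{proof}

Here the edge $\{x_1=x_2=0\}$ is regular at every point except its endpoint. This is the only way in which the hypotheses of Theorem \ref{th-var}, with $\W=\{0\}$, fail.

\subsection{The Set $\W$ Cannot Be Replaced by $\V$}

\begin{proof}[Proof of Theorem \ref{th-sharp}(4)]
On $\R^3_+$ take the equal-weight GPS directions $d_i=\frac32e_i-\frac12(1,1,1)$, $i=1,2,3$. Add the redundant constraints $2x_1+x_2\ge0$ and $x_1+2x_2\ge0$, with $d_4=(1,-1,1)$ and $d_5=(-1,1,1)$. These are active exactly on the edge $E=\{x_1=x_2=0\}$. The vector $(2,2,1)$ has positive inner product with $d_1,d_2,d_4,d_5$, so $\V=\{0\}$. Since $d_4+d_5=2e_3$, we have $\W=E$. The cone $d(0)$ is the same half-space as in the GPS model. Thus the GPS reflected Brownian motion of \cite{R} solves this ESP, and we are free to add pushing along $e_3$ while the process is on $E$. Again put $r=x_1+x_2+x_3$.

Near $\rint E$, the first two coordinates form a reflected Brownian motion in a quadrant with Varadhan--Williams parameter $\frac4\pi\arctan\frac12\in(0,1)$. It hits the corner a.s.\ \cite{VW}. It has a continuous local time $\ell$ at the corner, which increases immediately when the process starts there \cite{W87}. By Lemma \ref{lem-acc}(2) and scaling, the GPS process hits $E$ before its norm halves with probability bounded below. By the conditional Borel--Cantelli lemma, it visits $E$ arbitrarily near the origin before it reaches the origin.

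A \emph{kick of size $h$} from $x\in\rint E$, with $r(x)\le h$, is defined as follows. Run the GPS process $Z'$ from $x$ until $|Z'-x|=|x|/2$, and set $Z=Z'+(n\ell\wedge h)e_3$. Choose $n=n(x,h)$ so that the added displacement reaches $h$ with probability at least $1/2$. During the kick, $Z$ and $Z'$ lie on the same faces. So $Z$ solves the ESP, and $0<r(Z)\le3h$.

Let $h_k=\exp(-2^k)$. In stage $k\ge1$, run the GPS process until it is on $E$ with $r\le h_k$, and make a kick of size $h_k$. Repeat until the displacement added during the stage is at least $2^{-k}$. Each stage ends in finite time. The accumulated displacement $\Lambda$ is bounded by $\sum_k(2^{-k}+h_k)$. Throughout all the stages,
\[
r=r(0)+W_1+W_2+W_3+\Lambda>0 .
\]
So the stages accumulate at a finite time. At that time $r=0$, so it is $\tau_0$. Afterwards we continue with the GPS process. By construction,
\[
\int_0^{\tau_0}\log(1/r)\,d\Lambda\ge\sum_k2^{-k}(2^k-\log3)=\infty .
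\]
On the other hand,
\[
d(r\log r)=(1+\log r)\,d(W_1+W_2+W_3+\Lambda)+\frac{3}{2r}\,dt .
\]
If $\int_0^{\tau_0}dt/r$ were finite, every term here except the integral against $d\Lambda$ would converge at $\tau_0$, which is impossible. So $\int_0^{\tau_0}dt/r=\infty$ a.s., and Lemma \ref{lem-norm} completes the proof.
\end{proof}

\end{document}
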